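\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\underline{p}}
\newcommand{\FB}{\mathrm{FB}}

\begin{document}
\title{A Short Proof of the Welfare Guarantee\\ for Safe-Price Carbon Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a government that auctions pollution licenses to firms with independent concave valuations, while society bears a convex cost for the total sold. Goldner, Immorlica and Lucier showed that the truthful welfare of any uniform-price auction with a cap and a price floor is at most a constant times the welfare of some ``safe-price'' auction, plus the welfare available from serving a single firm.

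We give a short, self-contained proof of their theorem. Draw one sample of the market and tune the cap to the sample's optimal welfare. Whenever the real market is at least as good as the sample, the safe-price auction collects half of the sample's welfare. A classical stopping argument shows that this pays, up to a constant, for everything except the best single firm. The proof lowers the constant from $26$ to $8$, and it applies to the stronger benchmark of first-best welfare under the same cap.
\end{abstract}

\section{Introduction}

A regulator who sells emission licenses must fix the rules of the sale before learning how much firms want to pollute. In a uniform-price auction the main instruments are a cap on the number of licenses and a floor on their price. The objective is welfare: the value that firms obtain, less the social cost of their emissions. These two terms can nearly cancel, so even modest bid shading can turn a gain into a loss.

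Goldner, Immorlica and Lucier~\cite{GIL} proposed a remedy. In a \emph{safe-price auction}, the floor equals the average social cost per license at the cap, so every sale pays for the damage it causes. Such a floor may turn away valuable demand. Their main theorem bounds the loss: some safe-price auction earns a constant fraction of the welfare of the best cap and floor, once we subtract the welfare $W^{(1)}$ obtainable from the best single firm. We ask for a direct explanation of this fact.

\subsection{Our Results}

We prove the main theorem of~\cite{GIL} under its original hypotheses, with coefficient $1$ on $W^{(1)}$ and with constant $8$. Let $Z$ be the optimal welfare of the realized market, subject to the benchmark's cap. The proof has two steps.

The first is deterministic. For each target $t$ there is one safe-price auction that earns at least $t/2$ in \emph{every} market with $Z\ge t$. Taking the target to be an independent copy $Z'$ of $Z$ therefore earns at least $\frac14\E[\min\{Z,Z'\}]$.

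The second uses independence. If $Z$ exceeds the best single firm's welfare by more than $2t$, then the market contains two disjoint groups of firms that are each worth more than $t$. This has probability at most $\Pr[Z>t]^2$, and integrating gives $\E[Z]\le W^{(1)}+2\E[\min\{Z,Z'\}]$.

The original proof first establishes a separate theorem for benchmark auctions that often sell out. In the remaining case it introduces a quantile of total demand, splits welfare into four parts, and charges these to three safe-price auctions and to $W^{(1)}$. It also uses concentration of demand, two perturbation arguments based on the optimality of the benchmark auction, and interpolation and rounding of fractional caps. Our proof needs none of these steps. The benchmark enters only through the fact that its welfare is at most $Z$.

As a result, the guarantee extends to the unrestricted first-best welfare, with constant $9$. This covers auctions with price ceilings without a separate reduction. For completeness we also derive the resulting guarantee at Bayes-Nash equilibrium.

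\subsection{Related Work}

The choice between prices and quantities as tools of regulation goes back to Weitzman~\cite{Weitzman}. The work closest to ours is~\cite{GIL}, which is the source of the model, the notion of a safe price, the theorem that we reprove, and Example~\ref{ex:single}. We know of no proof of that theorem other than the original. The auxiliary theorem of~\cite{GIL} on auctions that often sell out also allows correlated valuations; we neither use nor reprove it. Babaioff, Immorlica, Li and Lucier~\cite{BILL} later studied a different question about license auctions, namely their robustness to resale.

Our probabilistic step is the stopping argument behind the inequalities of Kahane~\cite{Kahane} and Hoffmann-J{\o}rgensen~\cite{HJ} for sums of independent random vectors; see Khare and Rajaratnam~\cite{KR} for a general version. We apply it to the optimal welfare of a set of firms in place of the norm of a sum, and give the proof in full.

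Setting a mechanism's parameter from one sample is an established idea, used for reserve prices by Dhangwatnotai, Roughgarden and Yan~\cite{DRY} and for prophet inequalities by Rubinstein, Wang and Weinberg~\cite{RWW}. To turn the sample into a cap we use the area between a price and the marginal cost curve, a quantity that also appears in online pricing with production costs~\cite{BGMS,HK}.

Equilibria of uniform-price auctions without social costs were analyzed by Markakis and Telelis~\cite{MT}, Syrgkanis and Tardos~\cite{ST}, and de Keijzer, Markakis, Sch\"afer and Telelis~\cite{KMST}. Our Lemma~\ref{lem:eq} is a standard deviation argument of this kind, applied after subtracting the floor from all values as in~\cite{GIL}. It is not needed for the main theorem.

\subsection{Roadmap}

Section~\ref{sec:prelims} sets out the model. Section~\ref{sec:safe} defines safe-price auctions and a convenient lower bound on their welfare. Section~\ref{sec:main} proves the main theorem. The appendices are used only for its corollary.

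\section{Preliminaries}\label{sec:prelims}

Each firm $i\in\{1,\dots,n\}$ has a non-decreasing concave valuation $V_i:\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$ for identical licenses. The valuations are random and mutually independent. Selling $x$ licenses costs society $Q(x)$, where $Q$ is fixed, non-decreasing and convex. As usual, $V_i(0)=Q(0)=0$. An allocation $(x_1,\dots,x_n)$ has \emph{welfare} $\sum_iV_i(x_i)-Q(\sum_ix_i)$.

Let $V(x)$ be the largest total value obtainable from $x$ licenses. It is the sum of the $x$ highest marginal values $v_i(j)=V_i(j)-V_i(j-1)$, so $V$ is concave. For $k\ge1$, denote the marginal and average costs by
\[
q(k)=Q(k)-Q(k-1),\qquad P(k)=Q(k)/k .
\]
By convexity, $q$ and $P$ are non-decreasing, $P(k)\le q(k)$, and $Q(a+b)\ge Q(a)+Q(b)$.

\begin{definition}
The auction $M(C,\pf)$, with integer cap $C\ge1$ and price floor $\pf$, collects non-increasing marginal bids from each firm and discards those below $\pf$. If fewer than $C$ bids remain, they all win, and each license costs $\pf$. Otherwise the $C$ highest bids win, and each license costs the lowest winning bid.
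\end{definition}

We write $W(M)$ for the expected welfare of an auction $M$ when bids are truthful. The single-firm welfare and the first-best welfare under cap $C$ are
\[
W^{(1)}=\E\Big[\sup_{i,\;x\ge0}\{V_i(x)-Q(x)\}\Big],
\qquad
\FB_C=\E\Big[\max_{0\le x\le C}\{V(x)-Q(x)\}\Big].
\]
Since $M(C,\pf)$ sells at most $C$ licenses, $W(M(C,\pf))\le\FB_C$ for every floor $\pf$.

\section{Safe-Price Auctions}\label{sec:safe}

\begin{definition}
The \emph{safe-price auction} with cap $k$ is $M(k)=M(k,P(k))$. Its \emph{surplus} in the market $V$, and its expected surplus, are
\[
s_k(V)=\max_{0\le x\le k}\{V(x)-xP(k)\}\ \ge 0,
\qquad S(k)=\E[s_k(V)].
\]
\end{definition}

Surplus is a lower bound on welfare, and we will work with it throughout.

\begin{lemma}\label{lem:surplus}
For every cap $k$, we have $W(M(k))\ge S(k)$.
\end{lemma}

\begin{proof}
Under truthful bidding, $M(k)$ serves the highest marginal values that are at least $P(k)$, up to $k$ of them. The quantity $x$ that it sells therefore attains the maximum defining $s_k(V)$. Since $x\le k$, we have $Q(x)\le xP(k)$, so $V(x)-Q(x)\ge s_k(V)$.
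\end{proof}

A constant fraction of the surplus survives strategic bidding. As in~\cite{GIL}, we consider equilibria with \emph{no overbidding}: a firm's first $x$ marginal bids sum to at most $V_i(x)$, for every $x$.

\begin{lemma}\label{lem:eq}
Every Bayes-Nash equilibrium of $M(k)$ with no overbidding has expected welfare at least $S(k)/4$.
\end{lemma}

We use Lemma~\ref{lem:eq} only in Corollary~\ref{cor:main}, and prove it in Appendix~\ref{app:eq}.

\section{Welfare Approximation}\label{sec:main}

We start with a version of Example~2 of~\cite{GIL}, which shows why the single-firm term is needed.

\begin{example}\label{ex:single}
Take $Q(x)=x^2$ and one firm. For each $a\in\{2,4,\dots,2^m\}$, its valuation is $2a\min\{x,a\}$ with probability $1/a^2$. With the remaining probability its valuation is zero. Type $a$ has optimal welfare $a^2$, attained at $x=a$, so $W(M(2^m,1))=W^{(1)}=m$. The auction $M(k)$ has floor $k$. It serves type $a$ only if $2a\ge k$, and then earns at most $2ak$. Summing over powers of two gives $W(M(k))\le\sum_{a\ge k/2}2k/a\le8$ for every $k$.
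\end{example}

Letting $m$ grow shows that the coefficient $1$ on $W^{(1)}$ below cannot be reduced. The second assertion is Theorem~1 of~\cite{GIL}, with $c=8$.

\begin{theorem}\label{thm:main}
For every cap $C$ there is a cap $C'\le C$ such that $8\,S(C')+W^{(1)}\ge\FB_C$. In particular, for every price floor $\pf$,
\[
8\,W(M(C'))+W^{(1)}\ \ge\ W(M(C,\pf)).
\]
\end{theorem}

Letting $C$ tend to infinity gives a comparison with the unrestricted first-best welfare $\FB=\E[\sup_{x\ge0}\{V(x)-Q(x)\}]$. This benchmark dominates every mechanism, including the auctions of~\cite{GIL} that have a price ceiling or an infinite cap. The limit is carried out in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:main}
There is a cap $C'$ such that $9\,W(M(C'))+W^{(1)}\ge\FB$. Moreover, the expected welfare $W_{\mathrm{eq}}$ of any Bayes-Nash equilibrium of $M(C')$ with no overbidding satisfies $36\,W_{\mathrm{eq}}+W^{(1)}\ge\FB$.
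\end{corollary}

We turn to the proof of Theorem~\ref{thm:main}. Fix $C$ and let
\[
Z=\max_{0\le x\le C}\{V(x)-Q(x)\},
\]
so that $Z\ge0$ and $\E[Z]=\FB_C$. We first show how to aim at one given level of welfare. This step makes no use of the distribution of the valuations.

\begin{lemma}\label{lem:target}
For every $t\ge0$ there is a cap $K(t)\in\{1,\dots,C\}$ such that $s_{K(t)}(V)\ge t/2$ in every market with $Z\ge t$.
\end{lemma}

\begin{proof}
Let $g(k)=k\,q(k)-Q(k)$, the profit from selling $k$ licenses at the marginal cost of the last one. Let $k=K(t)$ be the largest integer in $\{1,\dots,C\}$ with $g(k)\le t/2$. It exists because $g(1)=0$. Consider a market with $Z\ge t$, and let $x\le C$ attain $Z$.

If $x\le k$, the optimal quantity fits under the cap. Convexity gives $Q(k)-Q(x)\le(k-x)\,q(k)$, and hence $xP(k)\le x\,q(k)\le Q(x)+g(k)$. Therefore
\[
s_k(V)\ \ge\ V(x)-xP(k)\ \ge\ Z-g(k)\ \ge\ t/2 .
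\]

If $x>k$, optimality of $x$ gives $V(x)-V(x-1)\ge q(x)\ge q(k+1)$. By concavity, each of the first $k$ licenses is then worth at least $q(k+1)$. Since $k+1\le C$, the maximality of $k$ gives
\[
s_k(V)\ \ge\ V(k)-Q(k)\ \ge\ k\,q(k+1)-Q(k)\ =\ g(k+1)\ >\ t/2 . \qedhere
\]
\end{proof}

If $Z$ is a known constant, taking $t=Z$ already proves the theorem.

\subsection{The General Case}

In general $Z$ may be spread over many scales, as in Example~\ref{ex:single}. We show that removing the best single firm's welfare squares its tail probability.

For a set $A$ of firms, let $f(A)$ be the largest welfare of an allocation of at most $C$ licenses to firms in $A$ alone. Then $f(A)$ depends only on the valuations in $A$, with $f(\emptyset)=0$ and $f(A)\le f(\{1,\dots,n\})=Z$. For disjoint sets $A$ and $B$,
\begin{equation}\label{eq:sub}
f(A\cup B)\le f(A)+f(B).
\end{equation}
Indeed, an allocation to $A\cup B$ splits into feasible allocations to $A$ and to $B$, of sizes $a$ and $b$ say. Their values add, and $Q(a+b)\ge Q(a)+Q(b)$. Put $Y=\max_if(\{i\})$, so that $0\le Y\le Z$ and $\E[Y]\le W^{(1)}$. The next lemma follows the argument of~\cite{Kahane,HJ}.

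\begin{lemma}\label{lem:tail}
For every $t\ge0$, we have $\Pr[Z-Y>2t]\le\Pr[Z>t]^2$.
\end{lemma}

\begin{proof}
Let $E_i$ be the event that $i$ is the first index with $f(\{1,\dots,i\})>t$. These events partition the event $Z>t$. Let $R_i=f(\{i+1,\dots,n\})$. On $E_i$, inequality~\eqref{eq:sub} gives
\[
Z\ \le\ f(\{1,\dots,i-1\})+f(\{i\})+R_i\ \le\ t+Y+R_i .
\]
If $Z-Y>2t$, then $Z>t$, so some $E_i$ occurs, and for that $i$ we have $R_i>t$. The event $E_i$ is determined by firms $1,\dots,i$ and $R_i$ by the remaining firms, so the two are independent. As $R_i\le Z$,
\[
\Pr[Z-Y>2t]\ \le\ \sum_i\Pr[E_i]\,\Pr[R_i>t]\ \le\ \Pr[Z>t]^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z'$ have the same distribution as $Z$ and be independent of the market. We use the random cap $K(Z')$. Then
\begin{align*}
\E[Z-Y]
&=2\int_0^\infty\Pr[Z-Y>2t]\,dt\\
&\le2\int_0^\infty\Pr[Z>t]^2\,dt\ =\ 2\,\E[\min\{Z,Z'\}]
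&&\text{by Lemma~\ref{lem:tail},}\\
&\le4\,\E\big[Z'\cdot\mathbf 1\{Z\ge Z'\}\big]
&&\text{by symmetry of $Z$ and $Z'$,}\\
&\le8\,\E\big[s_{K(Z')}(V)\big]
&&\text{by Lemma~\ref{lem:target} and $s_k\ge0$.}
\end{align*}
Because $Z'$ is independent of $V$, the last expectation equals $\E[S(K(Z'))]$, a weighted average of $S(1),\dots,S(C)$. Let $S(C')$ be the largest of these numbers. Then
\[
\FB_C=\E[Z-Y]+\E[Y]\le8\,S(C')+W^{(1)}.
\]
All the random variables involved are non-negative, so no integrability assumption is needed. The second assertion follows from Lemma~\ref{lem:surplus} and $W(M(C,\pf))\le\FB_C$.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:safe}}\label{app:eq}

\subsection{Proof of Lemma~\ref{lem:eq}}

We must show that an equilibrium of $M(k)$ with no overbidding has expected welfare at least $S(k)/4$. Write $U_i(b)$ for firm $i$'s value minus its payment under the bid profile $b$. In a Bayes-Nash equilibrium, no firm can raise its expected utility by switching to a bid that depends only on its own valuation.

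\begin{proof}
Let $r=P(k)$. Fix the valuations and a realization $b$ of the equilibrium bids, with allocation $(x_i)$, and put $T=\sum_i(V_i(x_i)-rx_i)$. Welfare is at least $T$, because $Q(x)\le rx$ for $x\le k$. Also $\sum_iU_i(b)\le T$, because the price is at least $r$.

Subtract $r$ from each winning bid, pad the list with zeros to length $k$, and sort it as $0\le\beta_1\le\dots\le\beta_k$. No overbidding gives $\sum_j\beta_j\le T$. Every losing bid is at most $r+\beta_1$, so at most $k-j$ bids in $b$ exceed $r+\beta_j$.

Let $h_i(j)=(v_i(j)-r)/2$, and consider the deviation $b_i^*(j)=\min\{v_i(j),\,r+h_i(j)\}$. It is non-increasing in $j$, does not overbid, and depends only on $V_i$. The price lies between $r$ and every winning bid. So if the deviating firm wins its $j$th license, it gains at least $h_i(j)\ge0$ from that license. It does win that license whenever $j\le k$ and $h_i(j)>\beta_j$, since its first $j$ bids then exceed $r+\beta_j$ and at most $k-j$ rival bids do.

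Let $(y_i)$ be an allocation of at most $k$ licenses that attains $s_k(V)$. Then
\[
\sum_iU_i(b_i^*,b_{-i})
\ \ge\ \sum_i\sum_{j=1}^{y_i}\big(h_i(j)-\beta_j\big)
\ \ge\ \frac{s_k(V)}2-\sum_{j=1}^k\beta_j
\ \ge\ \frac{s_k(V)}2-T .
\]
The middle inequality holds because the $\beta_j$ are non-negative and non-decreasing, and $\sum_iy_i\le k$. Moving $T$ to the left, taking expectations and applying the equilibrium condition gives
\[
S(k)/2\ \le\ \E\Big[\sum_iU_i(b)\Big]+\E[T]\ \le\ 2\,\E[T]. \qedhere
\]
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:main}}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:main}}

By Lemmas~\ref{lem:surplus} and~\ref{lem:eq}, it suffices to find a cap $C'$ with $9\,S(C')+W^{(1)}\ge\FB$.

\begin{proof}
Any cap works if $W^{(1)}=\infty$, so assume that $W^{(1)}$ is finite. Inequality~\eqref{eq:sub} gives $Z\le nY$, and hence $S(C)\le W(M(C))\le\FB_C\le nW^{(1)}$ for every $C$. Thus $S^*=\sup_CS(C)$ is finite, and some $C'$ satisfies $9\,S(C')\ge8S^*$. By monotone convergence and Theorem~\ref{thm:main},
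\[
\FB=\lim_{C\to\infty}\FB_C\ \le\ 8S^*+W^{(1)}\ \le\ 9\,S(C')+W^{(1)}. \qedhere
\]
\end{proof}

\end{document}
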